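# A short proof that list recolouring is fixed-parameter tractable in the number of colours and the modular-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatanaka, Ito and Zhou proved by kernelization that List Colouring Reconfiguration is fixed-parameter tractable in the number of colours plus the modular-width. We give a one-page proof that uses no reduction rule and no kernel. Each module is summarized by a regular language. Disjoint union of graphs becomes intersection of languages, so only boundedly many languages can occur. A separate section uses the same viewpoint to extend the theorem to shortest recolouring sequences.

## 1. Introduction

Let $C$ be a set of $k$ colours. An *instance* is a graph $G$ with $n$ vertices and $m$ edges, a list $L(v)\subseteq C$ for each vertex $v$, and two proper colourings $\alpha,\beta$ from these lists. List Colouring Reconfiguration asks whether $\alpha$ can be turned into $\beta$ by recolouring one vertex at a time, keeping a proper list colouring throughout. We write $\mathrm{mw}(G)$ for the modular-width of $G$, defined in Section 2.

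**Theorem 1** (Hatanaka, Ito and Zhou [1]). *List Colouring Reconfiguration is fixed-parameter tractable when parameterized by $k+\mathrm{mw}(G)$.*

**Previous work.** Neither parameter can be dropped unless P = PSPACE: the problem is PSPACE-complete for $k=4$ [2] and for modular-width zero [3]. Theorem 1 was extended to list homomorphisms in [4]. Wrochna [5] proved an analogous result for tree-depth by mapping the instance onto a bounded subgraph. The shortest variant is fixed-parameter tractable in $k$ plus the vertex cover number [1, Theorem 2].

The simplest earlier proof of Theorem 1 known to us is the kernelization in [1]. It has four stages, followed by exhaustive search:

1. A reduction rule deletes one of two "identical" subgraphs. It is justified by lifting recolouring sequences.
2. Modules are encoded by matrices, and equal matrices are shown to certify identical subgraphs.
3. A pruning algorithm applies the rule and repairs the decomposition tree.
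4. The kernel size is bounded by an induction that counts the matrices.

**What is new.** We prove Theorem 1 by evaluating the modular decomposition once, from the leaves up, with finite automata as values. Stages 1–3 are replaced by a two-line recurrence. Repeated subgraphs need not be defined, detected or removed, because $X\cap X=X$. In place of the matrix count we use the fact that $N$ sets have at most $2^N$ intersections.

The result is a single deterministic algorithm with running time $f(k,\mathrm{mw}(G))\,n+O(n+m)$, where $f$ is computable. As in [1], the bound obtained for $f$ is a tower of exponentials, and we claim no improvement there.

Section 3 contains the whole proof. Section 4, which is not needed for Theorem 1, proves that the shortest variant is also fixed-parameter tractable in $k+\mathrm{mw}(G)$. To our knowledge this is new.

**Borrowed ideas.** We keep one observation from [1], where it is stated for the clique number: each part of a connected substitution misses a colour. Our schedules are the weak recolouring schedules of Bonamy et al. [6]. Dynamic programming with compressed solution graphs is developed by Bonsma and Paulusma [7]. They compress by contracting edges, whereas we retain only a language.

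## 2. Standard tools

Let $Q$ be a graph on $\{1,\dots,p\}$. The *substitution* $Q[H_1,\dots,H_p]$ is the disjoint union of nonempty graphs $H_1,\dots,H_p$, together with all edges between $H_i$ and $H_j$ for each $ij\in E(Q)$.

The modular decomposition builds $G$ from single vertices by substitutions in which $Q$ is edgeless, complete, or prime with at least four vertices. Such prime graphs are connected. The largest order of a prime graph used is $\mathrm{mw}(G)$, taken to be $0$ if none is used. The decomposition can be computed in time $O(n+m)$ [8].

Put $w=\max\{2,\mathrm{mw}(G)\}$, and let $\mathcal Q$ be the finite set of connected graphs on $\{1,\dots,p\}$ with $2\le p\le w$. Break the edgeless and complete substitutions into binary ones. This gives an expression for $G$ with fewer than $2n$ nodes, each of which is

- a single vertex,
- a disjoint union $H_1+H_2$, or
- a substitution $Q[H_1,\dots,H_p]$ with $Q\in\mathcal Q$.

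We regard the graph at each node as an instance, by restricting $L$, $\alpha$ and $\beta$.

We also use the textbook algorithms for intersection, determinization, minimization, complementation and emptiness of finite automata [9].

## 3. Proof of Theorem 1

### The language of an instance

A *schedule* with $r\ge0$ rounds gives each vertex $v$ a sequence of colours $v_0,\dots,v_r\in L(v)$ with $v_0=\alpha(v)$ and $v_r=\beta(v)$. We say that $v$ *occupies* the colours $v_{t-1}$ and $v_t$ in round $t$. We require that adjacent vertices occupy disjoint sets of colours in every round.

Consider words over the alphabet $\Sigma=2^C$. A schedule *fits* the word $P=P_1\cdots P_r$ if it has $r$ rounds and every colour occupied in round $t$ lies in $P_t$. For an instance $H$, define
$$\Lambda(H)=\{P\in\Sigma^*:\text{ some schedule for }H\text{ fits }P\}.$$

**Lemma 1.** *$G$ is a yes-instance if and only if $\Lambda(G)\neq\emptyset$.*

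*Proof.* A recolouring sequence is a schedule with one step per round. Indeed, in each step at least one end of any edge keeps its colour, and that colour differs from the colour of the other end both before and after the step. This schedule fits $C\cdots C$.

Conversely, given a schedule, make the changes of each round one at a time. Every vertex always has a colour that it occupies in the current round, so the colouring stays proper. ∎

### The recurrence

A *$Q$-splitting* of a word $P$ is a tuple $(S^1,\dots,S^p)$ of words of the same length as $P$ such that, for all $t$,
$$S^i_t\subseteq P_t\ \text{ for all } i,\qquad S^i_t\cap S^j_t=\emptyset\ \text{ for all } ij\in E(Q).$$
For languages $X_1,\dots,X_p$, let $Q(X_1,\dots,X_p)$ be the set of words that have a $Q$-splitting with $S^i\in X_i$ for all $i$.

**Lemma 2.**
$$\Lambda(H_1+H_2)=\Lambda(H_1)\cap\Lambda(H_2),$$
$$\Lambda(Q[H_1,\dots,H_p])=Q(\Lambda(H_1),\dots,\Lambda(H_p)).$$

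*Proof.* A schedule for $H_1+H_2$ is a pair of equally long schedules for $H_1$ and $H_2$. It fits $P$ exactly when both do.

A schedule for $Q[H_1,\dots,H_p]$ is a tuple of equally long schedules for the $H_i$ in which $H_i$ and $H_j$ occupy disjoint sets in every round whenever $ij\in E(Q)$. If it fits $P$, let $S^i_t$ be the set occupied by $H_i$ in round $t$. This is a $Q$-splitting of $P$ with $S^i\in\Lambda(H_i)$. Conversely, schedules that fit the words of a $Q$-splitting of $P$ form such a tuple, and the tuple fits $P$. ∎

These rules can be carried out on finite automata.

- For a single vertex $v$, take states $L(v)$, initial state $\alpha(v)$ and accepting state $\beta(v)$. Allow a transition from $a$ to $b$ on the letter $A$ whenever $a,b\in A$, including when $a=b$. This automaton accepts $\Lambda(v)$.
- For an intersection, take the product automaton.
- For $Q(X_1,\dots,X_p)$, run automata for the $X_i$ in parallel. On reading a letter $A$, guess subsets $A_1,\dots,A_p\subseteq A$ that are disjoint along the edges of $Q$, and feed $A_i$ to the $i$th automaton.

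### Only boundedly many languages occur

There are at most $k^2 2^k$ one-vertex instances. Let $\mathcal F_1$ be the closure of the set of their languages under intersection. Let $\mathcal F_{\ell+1}$ be the closure under intersection of
$$\mathcal F_\ell\ \cup\ \{Q(X_1,\dots,X_p): Q\in\mathcal Q,\ X_1,\dots,X_p\in\mathcal F_\ell\}.$$
Since $N$ sets have at most $2^N$ intersections, every $\mathcal F_\ell$ is finite. By the constructions above, automata for all members of $\mathcal F_k$ can be computed from $k$ and $w$ alone.

**Lemma 3.** *Let $H$ be the graph at a node of the expression. If $\alpha$ uses at most $\ell$ colours on $H$, then $\Lambda(H)\in\mathcal F_\ell$. In particular, $\Lambda(H)\in\mathcal F_k$.*

*Proof.* We use induction on the expression, together with Lemma 2. The claim holds for a vertex because $\mathcal F_1\subseteq\mathcal F_\ell$. It passes to a disjoint union because $\mathcal F_\ell$ is closed under intersection.

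Let $H=Q[H_1,\dots,H_p]$ with $Q\in\mathcal Q$. Each $i$ has a neighbour $j$ in $Q$. Any vertex of $H_j$ is adjacent to all of $H_i$, so its colour under $\alpha$ does not appear on $H_i$. Thus $\alpha$ uses at most $\ell-1$ colours on each $H_i$. By induction $\Lambda(H_i)\in\mathcal F_{\ell-1}$ for all $i$, and hence $\Lambda(H)\in\mathcal F_\ell$. ∎

### The algorithm

Working from the leaves up, compute the minimal deterministic automaton of $\Lambda(H)$ at each node. Answer yes if the language at the root is nonempty. This is correct by Lemmas 1 and 2.

By Lemma 3, each node applies one of finitely many constructions to at most $w$ minimal automata of languages in the finite, computable family $\mathcal F_k$. The time per node is therefore bounded by a computable function of $k$ and $w$. There are fewer than $2n$ nodes, so Theorem 1 follows. ∎

**Remark.** The proof also gives the extension in [4] to list homomorphisms into a loopless graph $T$ with vertex set $C$. In the definitions of schedule and splitting, replace "disjoint" by "completely joined in $T$", and do the same in the automaton for $Q(X_1,\dots,X_p)$.

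## 4. A further result: shortest sequences

**Theorem 2.** *The length of a shortest recolouring sequence can be computed in time $g(k,\mathrm{mw}(G))\,n^{O(1)}$, where $g$ is computable.*

A graph with a vertex cover of size $s$ has modular-width at most $s+2^s$. Indeed, every prime graph in its decomposition occurs as an induced subgraph and has no two vertices with equal neighbourhoods. So Theorem 2 contains both algorithmic theorems of [1].

*Proof.* The *cost* of a schedule is the number of pairs $(v,t)$ with $v_{t-1}\ne v_t$. Let $c_H(P)\in\mathbb N\cup\{\infty\}$ be the least cost of a schedule for $H$ that fits $P$. Both conversions in Lemma 1 preserve the number of colour changes, so the required length is $\min_P c_G(P)$. The proof of Lemma 2 gives
$$c_{H_1+H_2}(P)=c_{H_1}(P)+c_{H_2}(P),\qquad c_{Q[H_1,\dots,H_p]}(P)=\min_S\sum_i c_{H_i}(S^i),\tag{1}$$
where $S$ ranges over the $Q$-splittings of $P$.

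For any $R$, these rules compute $c_G(P)$ for all words of length at most $R$. The number of arithmetic operations per node depends only on $k$, $w$ and $R$, and the finite values are at most $Rn$. It therefore suffices to compute, from $k$ and $w$, a number $R$ such that $\min_P c_G(P)$ is always attained with $|P|\le R$.

Define relations on words recursively. For $\ell\ge1$, write $P\preceq_\ell \tilde P$ if

1. $c_v(P)\le c_v(\tilde P)$ for every one-vertex instance $v$, and
2. when $\ell>1$: for every $Q\in\mathcal Q$ and every $Q$-splitting $\tilde S$ of $\tilde P$, there is a $Q$-splitting $S$ of $P$ with $S^i\preceq_{\ell-1}\tilde S^i$ for all $i$.

**Claim A.** *If $P\preceq_\ell\tilde P$ and $\alpha$ uses at most $\ell$ colours on the graph $H$ at a node, then $c_H(P)\le c_H(\tilde P)$.*

Use induction on the expression. Vertices are covered by condition 1, and disjoint unions by (1). For a substitution, apply condition 2 to a splitting of $\tilde P$ that attains the minimum in (1). Then apply the induction hypothesis to each part, on which $\alpha$ uses at most $\ell-1$ colours.

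**Claim B.** *There is a finite set $B$ of words such that every word $\tilde P$ satisfies $P\preceq_k\tilde P$ for some $P\in B$.*

We use the shift argument from Nash-Williams's theory of better-quasi-orders [10]. All tuples of integers below are strictly increasing. For a tuple $a$, let $a^-$ omit its last entry and let $a^+$ omit its first. For $d\ge1$, call a map $W$ from the $d$-tuples of an infinite set $I\subseteq\mathbb N$ to words *$\ell$-bad* if $W(a^-)\not\preceq_\ell W(a^+)$ for every $(d+1)$-tuple $a$ from $I$.

If Claim B fails, we can successively choose words $W(1),W(2),\dots$ with $W(x)\not\preceq_k W(y)$ for all $x<y$. This is a $k$-bad map with $d=1$. We show by induction on $\ell$ that no $\ell$-bad map exists, for any $d$.

Suppose $W$ is $\ell$-bad. For each $(d+1)$-tuple $a$, either condition 1 fails for some $v$, or $\ell>1$ and condition 2 fails for some $Q$. There are finitely many choices of $v$ and $Q$. By the infinite Ramsey theorem, we may shrink $I$ so that the same $v$ or the same $Q$ works for all $a$.

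In the first case, write $I=\{x_1<x_2<\cdots\}$. The values $c_v(W(x_s,\dots,x_{s+d-1}))$ strictly decrease as $s$ grows, which is impossible in $\mathbb N\cup\{\infty\}$.

In the second case, choose for each $a$ a $Q$-splitting $S(a)$ of $W(a^+)$ that witnesses the failure. Let $b$ be a $(d+2)$-tuple. Since $(b^-)^+=(b^+)^-$, the tuple $S(b^-)$ is a $Q$-splitting of $W((b^+)^-)$. By the choice of $S(b^+)$, some index $i$ satisfies
$$S(b^-)^i\not\preceq_{\ell-1}S(b^+)^i.$$
By Ramsey's theorem again, we may assume that $i$ does not depend on $b$. Then $a\mapsto S(a)^i$ is $(\ell-1)$-bad, a contradiction. This proves Claim B.

**Claim C.** *Given $k$, $w$, $\ell$ and $P$, one can construct an automaton for $D_\ell(P)=\{\tilde P: P\not\preceq_\ell\tilde P\}$.*

The language $D_1(P)$ is the union over $v$ of the sets $\{\tilde P:c_v(\tilde P)<c_v(P)\}$. If $c_v(P)=\infty$, this set is $\Lambda(v)$. Otherwise it is accepted by the automaton for $\Lambda(v)$ with a bounded counter of colour changes added.

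For $\ell>1$, condition 2 fails exactly when, for some $Q$, there is a $Q$-splitting $\tilde S$ of $\tilde P$ such that each $Q$-splitting $S$ of $P$ has an index $i=\iota(S)$ with $\tilde S^i\in D_{\ell-1}(S^i)$. Hence
$$D_\ell(P)=D_1(P)\cup\bigcup_{Q\in\mathcal Q}\ \bigcup_{\iota}\ Q(X_1^\iota,\dots,X_p^\iota),\qquad X_i^\iota=\bigcap_{S:\ \iota(S)=i}D_{\ell-1}(S^i).$$
Here $\iota$ ranges over the maps from the finite set of $Q$-splittings of $P$ to $\{1,\dots,p\}$, and an empty intersection is $\Sigma^*$. Claim C follows by induction on $\ell$.

Finally, test $R=0,1,2,\dots$ until $\bigcap_{|P|\le R}D_k(P)$ is empty. Each test is effective by Claim C, and the search stops by Claim B. The resulting $R$ depends only on $k$ and $w$. For every word $\tilde P$ there is then a word $P\preceq_k\tilde P$ of length at most $R$, and $c_G(P)\le c_G(\tilde P)$ by Claim A. So $R$ has the required property. ∎
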